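\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ns}{\mathrm{NS}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Partial Resampling without Witness Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Partial Resampling Algorithm of Harris \& Srinivasan extends the Moser-Tardos algorithm for the Lov\'asz Local Lemma (LLL) by redrawing only a random subset of the variables of a violated event. We give a short proof of its main convergence theorem, with the same criterion and the same bound on the expected number of resamplings, for an arbitrary selection rule. The proof uses no witness trees and no resampling table. It builds a potential function by a single induction on the family of sets that may be resampled, in the manner of the classical proof of the LLL.
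\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}
\label{sec:intro}

The Lov\'asz Local Lemma (LLL) \cite{EL} states that a family of ``bad'' events can be avoided simultaneously if each of them is unlikely and interacts with few of the others. When the events are determined by independent random variables $X_1, \dots, X_n$, Moser \& Tardos \cite{MT} showed that a good assignment can be found by the following procedure, known as the \emph{MT algorithm}:
\begin{itemize}
\item draw all the variables;
\item as long as some bad-event is true, choose one and redraw the variables it depends on.
\end{itemize}
Harris \& Srinivasan \cite{HS} introduced the \emph{Partial Resampling Algorithm} (PRA), which redraws only a random part $Y$ of the chosen event. The law of $Y$ is governed by a weight function $Q$. Their Main Theorem says that the PRA converges under an LLL-type criterion in which each possible $Y$ is charged only $Q(Y)$ times its probability. This theorem underlies their results on column-sparse packing, graph transversals and packet routing. Our purpose is to give it a simpler proof.

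Any proof has to deal with two difficulties. The bad-event is chosen by an arbitrary rule, which may consult the whole history. Also, a set $Y$ can be passed over many times before it is selected, so it is not clear why the factor $Q(Y)$ should appear at all.

Resampling algorithms are usually analyzed in one of two ways. The first explains each resampling by a \emph{witness} extracted from the past. This is the method of \cite{MT}, of Pegden's extension \cite{Pegden} to the cluster-expansion criterion \cite{BFPS}, and of recent expositions such as \cite{Sason}. The only earlier proof of the Main Theorem known to us, \cite[Sections 2.3--2.5]{HS}, is of this kind. It draws all values in advance into a table, builds trees by scanning the run backwards, and shows that these trees are distinct and of a restricted shape. It then bounds the probability of each tree in two stages, one for the table and one for the choices of $Y$, and sums over all trees. For criteria indexed by whole bad-events, Harris, Iliopoulos \& Kolmogorov \cite{HIK} replaced the table by products of commuting matrices; their proof still constructs and counts witnesses.

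The second way is to bound the probability of the record of an entire run, as in \cite{HV,AIS}. These analyses restrict the selection rule, and their running-time bounds have a different form.

We take another route. For each $Y$ we construct a non-negative function of the current assignment whose expected decrease in a step is at least the probability that the step resamples $Y$. Its initial mean then bounds the expected number of resamplings of $Y$. The construction is one induction with two cases (Lemma~\ref{lem:potential}), supported by two short calculations with the criterion (Proposition~\ref{prop:rho}). The run of the algorithm enters only at the end, one step at a time. No outside result is used.

Several ingredients are borrowed. The resampling operators below, and the two properties we need of them, appear in \cite{HIK}, which builds on \cite{AIS}. Removing neighbors one at a time is the pattern of the existential proofs of the LLL \cite{EL,Shearer}. The ratios $\rho$ that we use for bookkeeping come from Harvey \& Vondr\'ak's derivation of Shearer's criterion from the cluster-expansion criterion \cite{HV}. Bounding the payoff of every strategy by a superharmonic function is classical \cite{DS}. What we believe to be new is Lemma~\ref{lem:potential}, which carries out the existential induction on functions and so applies it to the algorithm.

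\medskip \noindent
\textbf{Informal discussion of the proof.}
Suppose that we owe a payment $g(X)$ after each resampling of $Y$, where $X$ is the new assignment, and that the run is halted as soon as it resamples a set outside a family $\cS$. We look for a fund $u(X)$ that covers the payments in expectation. In the end we want $g=1$ and no halting, but the induction on $\cS$ needs general payments.

If some $Z \in \cS$ shares a variable with $Y$, we cut the run at the resamplings of $Z$. The fund for one piece is a payment due at the end of the piece before it. Each piece is a run on $\cS \setminus \{Z\}$, so the induction applies, and the total is a geometric series. Its sum plays the part of the factor $1/(1-x(Z))$ in the asymmetric LLL.

If no member of $\cS$ shares a variable with $Y$, then resampling $Y$ commutes with everything that can precede it. We therefore set aside at the start the expected cost of one chance to select $Y$. This amount has to be replenished only when some $Z$ is selected in preference to $Y$, and that is again a payment of the same kind. These replenishments are the only change that partial resampling requires.

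\medskip \noindent
\textbf{Organization of the paper.}
Section~\ref{sec:pra} states and proves the Main Theorem. Section~\ref{sec:complex} shows that the same proof covers the two other forms of the theorem given in \cite{HS}.

\section{The Partial Resampling Algorithm}
\label{sec:pra}

\subsection{The variable-assignment setting}
We use the notation of \cite{HS}. Each variable $X_i$ takes values in a finite set $F_i$, and $\Omega$ is the product distribution with $\Pr(X_i = j) = p_{ij}$. A \emph{configuration} is an assignment of positive probability under $\Omega$; the algorithm visits no others.

An \emph{element} is a pair $(i,j)$ with $j \in F_i$. An \emph{atomic set} is a non-empty set of elements involving distinct variables, and $\cA$ is the finite family of all atomic sets. A set $Y \in \cA$ \emph{holds} on $x$ if $x_i = j$ for all $(i,j) \in Y$. Under $\Omega$ this has probability $p^Y = \prod_{(i,j) \in Y} p_{ij}$. To \emph{resample} $Y$ is to redraw the variables involved in $Y$, independently and from their original distributions. The \emph{bad-events} form a family $\cB \subseteq \cA$. We write $[\mathcal E]$ for the indicator of a statement $\mathcal E$.

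\subsection{The algorithm and the Main Theorem}

\begin{definition}[\textbf{Fractional hitting-set}]
A map $Q: \cA \to [0,1]$ is a \emph{fractional hitting-set} for $\cB$ if $\sum_{Y \subseteq B} Q(Y) \geq 1$ for every $B \in \cB$. A set $Y$ is \emph{supported} if $Q(Y) > 0$. For $B \in \cB$ and $Y \in \cA$ we put
\[
q_B(Y) = \frac{[Y \subseteq B] \, Q(Y)}{\sum_{Z \subseteq B} Q(Z)}.
\]
\end{definition}

\begin{algorithm}[H]
\caption{The PRA}
\begin{algorithmic}[1]
\STATE Draw $X$ from $\Omega$.
\WHILE{some bad-event holds on $X$}
\STATE Choose any $B \in \cB$ that holds on $X$.
\STATE Draw $Y \subseteq B$ from the distribution $q_B$, and resample $Y$.
\ENDWHILE
\RETURN $X$
\end{algorithmic}
\end{algorithm}

The choice of $B$ may be randomized and may depend on everything that has happened so far.

\begin{definition}[\textbf{The relations $\sim$, $\bowtie$ and $\approx$}]
For $Y, Z \in \cA$, write $Y \sim Z$ if they involve a common variable; in particular $Y \sim Y$. Write $Y \bowtie Z$ if $Y \not\sim Z$ and some bad-event contains both. Write $Y \approx Z$ if $Y \sim Z$ or $Y \bowtie Z$.
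\end{definition}

\begin{definition}[\textbf{Neighbor-set}]
A family $\cT \subseteq \cA$ is \emph{independent} if $Z \not\sim Z'$ for all distinct $Z, Z' \in \cT$. A \emph{neighbor-set} for $Y$ is an independent family, possibly empty, whose members all satisfy $Z \approx Y$ and in which at most one member satisfies $Z \bowtie Y$. The collection of these is denoted by $\ns(Y)$.
\end{definition}

The following is \cite[Theorem 2.6]{HS}.

\begin{theorem}[\textbf{Main Theorem}]
\label{thm:main}
Let $Q$ be a fractional hitting-set for $\cB$. Under any one of the conditions below, the PRA stops with probability one, and no bad-event holds on its output.

\smallskip \noindent
(a) There is $\mu: \cA \to [0,\infty)$ such that every $Y \in \cA$ has
\[
\mu(Y) \geq p^Y Q(Y) \sum_{\cT \in \ns(Y)} \prod_{Z \in \cT} \mu(Z).
\]

\noindent
(b) There is $\mu: \cA \to [0,\infty)$ such that every $Y \in \cA$ has
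\[
\mu(Y) \geq p^Y Q(Y) \Bigl( \prod_{Z \sim Y} (1 + \mu(Z)) \Bigr) \Bigl( 1 + \sum_{Z \bowtie Y} \mu(Z) \Bigr).
\]

\noindent
(c) Every $Y$ has $p^Y Q(Y) \leq P$, every supported $Y$ has at most $D$ supported sets $Z \approx Y$ (counting $Y$ itself), and $ePD \leq 1$.

\smallskip \noindent
The expected number of resamplings is at most $\sum_Y \mu(Y)$ in cases (a) and (b), and at most $e \sum_Y p^Y Q(Y)$ in case (c).
\end{theorem}

\subsection{Analyzing the PRA: operators and potentials}
\label{sec:operators}
By a \emph{function} we now mean a map from configurations to $[0,\infty)$. Functions are compared pointwise, and $\|f\|$ is the mean of $f$ under $\Omega$. For $Y \in \cA$, define a linear, order-preserving operator $T_Y$ by
\[
(T_Y f)(x) = [Y \text{ holds on } x] \cdot \bE[f(x')],
\]
where $x'$ is obtained from $x$ by resampling $Y$.

\begin{proposition}
\label{prop:basic}
For all $Y, Z \in \cA$, all $B \in \cB$ and all functions $f$:
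\begin{enumerate}
\item $\|T_Y f\| = p^Y \|f\|$.
\item If $Y \not\sim Z$, then $T_Y T_Z f = T_Z T_Y f$.
\item $q_B(Y) \leq Q(Y)$.
\item If $q_B(Y) > 0$ and $q_B(Z) > 0$, then $Y \approx Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Conditioning $\Omega$ on $Y$ and then resampling $Y$ gives back $\Omega$, which proves (1). In (2), each side checks that both $Y$ and $Z$ hold and resamples both. Parts (3) and (4) are immediate from the definition of $q_B$.
\end{proof}

For $\cS \subseteq \cA$ and $B \in \cB$, let
\[
M_B^{\cS} = \sum_{Z \in \cS} q_B(Z) \, T_Z.
\]
This operator describes one step of the PRA on $B$, with the selections outside $\cS$ discarded.

\begin{definition}[\textbf{Superharmonic function, potential}]
A function $g$ is \emph{$\cS$-superharmonic} if $g \geq M_B^{\cS} g$ for all $B \in \cB$. A function $u$ is an \emph{$\cS$-potential for $(Y,g)$} if
\begin{equation}
\label{eqn:potential}
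u \geq M_B^{\cS} u + q_B(Y) \, T_Y g \qquad \text{for all } B \in \cB.
\end{equation}
\end{definition}

Every $\cS$-potential is $\cS$-superharmonic. An $\cS$-superharmonic function is also $\cS'$-superharmonic for every $\cS' \subseteq \cS$.

\subsection{The Potential Lemma}
\label{sec:lemma}
Fix $\mu$ satisfying Theorem~\ref{thm:main}(a), and give a family $\cT$ the \emph{weight} $\prod_{Z \in \cT} \mu(Z)$. Let $W(\cS)$ be the total weight of the independent families having no member in $\cS$. The empty family is counted, so $W(\cS) \geq 1$ and $W(\cA) = 1$. With $\Gamma(Y) = \{Z \in \cA : Z \sim Y\}$, define
\[
\rho(Y,\cS) = \frac{\mu(Y) \, W(\cS \cup \Gamma(Y))}{W(\cS)}.
\]
In particular $\rho(Y,\cA) = \mu(Y)$.

\begin{lemma}[\textbf{Potential Lemma}]
\label{lem:potential}
Let $\cS \subseteq \cA$ and $Y \in \cA$, and let $g$ be $\cS$-superharmonic. Then there is an $\cS$-potential $u$ for $(Y,g)$ with $\|u\| \leq \rho(Y,\cS) \|g\|$.
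\end{lemma}

The proof has two cases, and each needs one fact about the numbers $\rho$.

\begin{proposition}
\label{prop:rho}
Let $\cS \subseteq \cA$ and $Y \in \cA$.
\begin{enumerate}
\item If $Z \in \cS$, $Z \sim Y$ and $\cS' = \cS \setminus \{Z\}$, then $\rho(Z,\cS') < 1$ and
\[
\frac{\rho(Y,\cS')}{1 - \rho(Z,\cS')} = \rho(Y,\cS).
\]
\item We have
\[
p^Y Q(Y) \Bigl( 1 + \sum_{Z \in \cS,\, Z \bowtie Y} \rho(Z,\cS) \Bigr) \leq \rho(Y,\cS).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Sorting the families counted by $W(\cS')$ according to whether they contain $Z$ gives
\[
W(\cS') = W(\cS) + \mu(Z) \, W(\cS' \cup \Gamma(Z)).
\]
Hence $1 - \rho(Z,\cS') = W(\cS)/W(\cS') > 0$. Since $Z \in \Gamma(Y)$, the fractions defining $\rho(Y,\cS')$ and $\rho(Y,\cS)$ have the same numerator, and the identity follows.

(2) Multiplying the expression in parentheses by $W(\cS)$ gives
\[
W(\cS) + \sum_{Z \in \cS,\, Z \bowtie Y} \mu(Z) \, W(\cS \cup \Gamma(Z)).
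\]
This is the total weight of the independent families whose intersection with $\cS$ is empty or consists of a single $Z \bowtie Y$. In such a family, the members lying in $\cS \cup \Gamma(Y)$ form a neighbor-set for $Y$, and the others form a family counted by $W(\cS \cup \Gamma(Y))$. So the total is at most
\[
W(\cS \cup \Gamma(Y)) \sum_{\cT \in \ns(Y)} \prod_{Z \in \cT} \mu(Z).
\]
Now multiply by $p^Y Q(Y)/W(\cS)$ and apply condition (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
We use induction on $|\cS|$, for all $Y$ and $g$ at once. For a given $\cS$ we settle Case I first and then use it in Case II. When $\cS = \emptyset$ only Case II occurs, and its sums over $Z$ are empty.

\smallskip
\textbf{Case I: some $Z \in \cS$ has $Z \sim Y$.}
Let $\cS' = \cS \setminus \{Z\}$. The induction hypothesis gives an $\cS'$-potential $u_0$ for $(Y,g)$. Since potentials are superharmonic, it then gives successively an $\cS'$-potential $u_{k+1}$ for $(Z,u_k)$, for $k = 0, 1, 2, \dots$. These functions satisfy
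\[
\|u_k\| \leq \rho(Z,\cS')^k \, \rho(Y,\cS') \, \|g\|.
\]
Let $u = \sum_{k \geq 0} u_k$. By Proposition~\ref{prop:rho}(1) we have $\|u\| \leq \rho(Y,\cS) \|g\|$; in particular $u$ is finite on every configuration. Adding up the inequalities (\ref{eqn:potential}) for all the $u_k$ gives
\[
u \geq M_B^{\cS'} u + q_B(Z) \, T_Z u + q_B(Y) \, T_Y g = M_B^{\cS} u + q_B(Y) \, T_Y g,
\]
as required.

\smallskip
\textbf{Case II: no $Z \in \cS$ has $Z \sim Y$.}
Let $f = Q(Y) \, T_Y g$. By Proposition~\ref{prop:basic}(2), $T_Y$ commutes with every $M_B^{\cS}$, so $f$ is $\cS$-superharmonic. For each $Z \in \cS$ with $Z \bowtie Y$, Case I applies to $(Z,f)$, because $Z \sim Z$. It gives an $\cS$-potential $v_Z$ for $(Z,f)$ with $\|v_Z\| \leq \rho(Z,\cS) \|f\|$. Let $v$ be the sum of these $v_Z$, and let $u = f + v$. Since $\|f\| = p^Y Q(Y) \|g\|$, Proposition~\ref{prop:rho}(2) gives $\|u\| \leq \rho(Y,\cS) \|g\|$.

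It remains to check (\ref{eqn:potential}) for a given $B$. If $q_B(Y) = 0$, it holds because $u$ is a sum of $\cS$-superharmonic functions. If $q_B(Y) > 0$, then by Proposition~\ref{prop:basic}(4) every $Z \in \cS$ with $q_B(Z) > 0$ has $Z \bowtie Y$. Adding up the inequalities (\ref{eqn:potential}) for the $v_Z$ therefore gives
\[
v \geq M_B^{\cS} v + \sum_{Z \in \cS,\, Z \bowtie Y} q_B(Z) \, T_Z f = M_B^{\cS} v + M_B^{\cS} f = M_B^{\cS} u.
\]
Also $f \geq q_B(Y) \, T_Y g$ by Proposition~\ref{prop:basic}(3). The sum of these two inequalities is (\ref{eqn:potential}).
\end{proof}

\subsection{Finishing the proof: a supermartingale}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a) and fix $Y \in \cA$. The constant function $1$ is $\cA$-superharmonic, since each $q_B$ is a probability distribution. So Lemma~\ref{lem:potential} gives an $\cA$-potential $u$ for $(Y,1)$ with $\|u\| \leq \mu(Y)$.

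Let $X^t$ be the configuration after $t$ steps, and let $N_t$ be the number of these steps that selected $Y$. Both stay constant once the algorithm stops. Suppose that step $t+1$ takes place, and condition on the past and on the chosen bad-event $B$. Every subset of $B$ holds on $X^t$. Hence the conditional expectation of $u(X^{t+1}) + N_{t+1} - N_t$ is
\[
(M_B^{\cA} u)(X^t) + q_B(Y) \, (T_Y 1)(X^t) \leq u(X^t).
\]
Thus $u(X^t) + N_t$ is a supermartingale, and $\bE[N_t] \leq \bE[u(X^0)] = \|u\| \leq \mu(Y)$. Letting $t \to \infty$ and summing over $Y$ bounds the expected number of resamplings by $\sum_Y \mu(Y)$. This is finite, so the PRA stops with probability one, and it can stop only when no bad-event holds.

The other two cases reduce to (a), as in \cite{HS}. A neighbor-set for $Y$ consists of some members of $\Gamma(Y)$ and at most one $Z \bowtie Y$, so (b) implies (a). Under (c), take $\mu(Y) = e \, p^Y Q(Y)$. If $Y$ is not supported, both sides of (b) vanish. If it is, then
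\[
\Bigl( \prod_{Z \sim Y} (1 + \mu(Z)) \Bigr) \Bigl( 1 + \sum_{Z \bowtie Y} \mu(Z) \Bigr) \leq \exp \Bigl( \sum_{Z \approx Y} \mu(Z) \Bigr) \leq e^{ePD} \leq e,
\]
so (b) holds.
\end{proof}

\section{Extension to complex bad-events}
\label{sec:complex}

The applications in \cite{HS} mostly use two variants of the Main Theorem. We record them here, although the proof of Theorem~\ref{thm:main} does not depend on this section.

\subsection{Several families of bad-events}
Let $Q_1, \dots, Q_K$ be fractional hitting-sets for families $\cB_1, \dots, \cB_K \subseteq \cA$. In each step, the algorithm \emph{PRA-multi} chooses an index $k$ and a set $B \in \cB_k$ that holds. It then draws $Y \subseteq B$ with probability proportional to $Q_k(Y)$ and resamples $Y$.

Write $Y \bowtie_k Z$ if $Y \not\sim Z$ and some member of $\cB_k$ contains both. On pairs in $\cA \times [K]$, let $(Y,k) \sim (Z,\ell)$ mean $Y \sim Z$, and let $(Y,k) \bowtie (Z,\ell)$ mean that $k = \ell$ and $Y \bowtie_k Z$. Define the neighbor-sets $\ns(Y,k)$ from these relations as before. The next result is \cite[Theorem 3.6(a)]{HS}, which is obtained there by adding auxiliary variables.

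\begin{theorem}[\textbf{Main Theorem for multiple events}]
\label{thm:multi}
Suppose that $\mu: \cA \times [K] \to [0,\infty)$ satisfies
\[
\mu(Y,k) \geq p^Y Q_k(Y) \sum_{\cT \in \ns(Y,k)} \prod_{(Z,\ell) \in \cT} \mu(Z,\ell)
\]
for all $(Y,k)$. Then PRA-multi stops with probability one, and its expected number of resamplings is at most $\sum_{Y,k} \mu(Y,k)$.
\end{theorem}
\begin{proof}
The proof of Lemma~\ref{lem:potential} treats the members of $\cA$ and $\cB$ only as labels. It uses Proposition~\ref{prop:basic} and the facts that $\sim$ is reflexive, symmetric and disjoint from $\bowtie$. Take the pairs $(Y,k)$ in place of $\cA$, and the pairs $(B,k)$ with $B \in \cB_k$ in place of $\cB$. Put $T_{(Y,k)} = T_Y$, $p^{(Y,k)} = p^Y$, $Q(Y,k) = Q_k(Y)$ and
\[
q_{(B,k)}(Y,\ell) = \frac{[\ell = k] \, [Y \subseteq B] \, Q_k(Y)}{\sum_{Z \subseteq B} Q_k(Z)}.
\]
All of the listed properties hold, and $q_{(B,k)}$ is the law of the pair selected by PRA-multi. So the lemma and the supermartingale argument of Section~\ref{sec:finish} apply without change.
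\end{proof}

\subsection{A criterion in terms of $\lambda$}
Given a number $\lambda_{ij} \geq 0$ for each element, let $\lambda_i = \sum_j \lambda_{ij}$ and $\lambda^Y = \prod_{(i,j) \in Y} \lambda_{ij}$. Write $Y \sim i$ if $Y$ involves the variable $X_i$, and put
\[
S_k = \max_{Y :\, Q_k(Y) > 0} \; \sum_{Z \bowtie_k Y} Q_k(Z) \lambda^Z,
\]
with an empty maximum read as $0$. The following statement and its derivation are those of \cite[Theorem 3.8]{HS}.

\begin{theorem}[\textbf{Main Theorem in terms of $\lambda$}]
Suppose that $S_k < 1$ for every $k$, and that every $i$ has
\[
\lambda_i \geq 1 + \sum_k \sum_{Y \sim i} \frac{Q_k(Y) \lambda^Y}{1 - S_k}.
\]
Then PRA-multi, run with $p_{ij} = \lambda_{ij}/\lambda_i$, stops with probability one, and its expected number of resamplings is at most $\sum_i (\lambda_i - 1)$.
\end{theorem}
\begin{proof}
Take $\mu(Y,k) = Q_k(Y) \lambda^Y/(1 - S_k)$. By hypothesis, the pairs involving $X_i$ have total $\mu$-value at most $\lambda_i - 1$. In particular $\sum_{Y,k} \mu(Y,k) \leq \sum_i (\lambda_i - 1)$.

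The condition of Theorem~\ref{thm:multi} is trivial if $Q_k(Y) = 0$, so suppose $Q_k(Y) > 0$. A neighbor-set for $(Y,k)$ has at most one member involving each variable of $Y$, and at most one further member $(Z,k)$ with $Z \bowtie_k Y$. The total weight of the neighbor-sets is therefore at most
\[
\Bigl( 1 + \frac{S_k}{1 - S_k} \Bigr) \prod_{i :\, Y \sim i} \lambda_i.
\]
Multiplying this by $p^Y Q_k(Y)$ gives exactly $\mu(Y,k)$, so Theorem~\ref{thm:multi} applies.
\end{proof}

\end{document}
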